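\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{fact}{\textbf{$\blacktriangleright$ Fact}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pf}{\smallskip\noindent\textbf{Proof\,:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\rem}[1]{$\blacktriangleright$ \textbf{Remark #1}\,: }

\begin{document}
\title{Gaussian distributions on Riemannian symmetric spaces\,:
uniform efficiency of the barycentre from three samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
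\maketitle

\begin{abstract}
For a Gaussian distribution on a Riemannian symmetric space of non-positive curvature, the maximum likelihood estimate of the centre is the Riemannian barycentre of the samples. This estimate is known to be efficient when the number $N$ of samples tends to infinity, with the space and the dispersion held fixed. For finite $N$, the available dimension-free bounds on its mean squared error are those of Euclidean space, and they can exceed the true error by an arbitrarily large factor. The present paper proves that, for every $N\geq 3$, the mean squared error lies between the Cram\'er--Rao value and $1+C/N$ times this value. The constant $C$ is the same for all spaces, whatever their dimension, rank and curvature, and for all dispersions. The excess over the Cram\'er--Rao value is determined up to universal constants, the result is shown to fail for $N\leq 2$, and no estimator has a worst-case error below $N/(N+1)$ times the Cram\'er--Rao value. As an application, the exact order of the error is found for complex, Toeplitz and block-Toeplitz covariance matrices. For $n\times n$ complex covariance matrices with $\sigma=1$, it is $n/N$, where earlier bounds give $n^3/N$.
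\end{abstract}

\section{Introduction}\label{sec:intro}
Covariance matrices are commonly averaged by taking their Riemannian barycentre. Often, the matrices are large and widely dispersed, and only a few of them are observed. It is then important to know how accurate the barycentre is, without supposing that the number of observations outweighs every other parameter.

A model in which this question can be posed was introduced by Said, Hajri, Bombrun and Vemuri~\cite{source}, extending~\cite{said}. Let $\M$ be a simply connected Riemannian symmetric space of non-positive curvature, with distance $d$. The Gaussian distribution $G(\bar x,\sigma)$ has the following density with respect to Riemannian volume,
\begin{equation}\label{eq:pdf}
\mbox{Gaussian density\,:}\qquad p(x|\,\bar x,\sigma)=\frac{1}{Z(\sigma)}\exp\left[-\frac{d^2(x,\bar x)}{2\sigma^2}\right]
\end{equation}
The main statistical result of~\cite{source} (Propositions 3 and 4, and Remark 3) concerns independent samples $x_1,\ldots,x_N$ from this distribution. It states that the maximum likelihood estimate of $\bar x$ is their barycentre $\hat x_N$, and that $\hat x_N$ is consistent and asymptotically normal, with covariance the inverse Fisher information.

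To express this covariance, write $\M$ as the product of a Euclidean space $\M_0$ and of irreducible spaces $\M_1,\M_2,\ldots$ of non-compact type. Let $\M_p$ have dimension $D_p$ and Ricci curvature $-\kappa_p$, and let $\delta_p$ be the mean squared distance, in $\M_p$, from a sample to the centre. The quantities of interest are
\begin{equation}\label{eq:B}
\mbox{risk\,:}\quad R_N=\E\,d^2(\hat x_N,\bar x)\qquad\quad
\mbox{trace of inverse Fisher information\,:}\quad B=\sum_p B_p\,,\quad B_p=\frac{D_p^2\,\sigma^4}{\delta_p}
\end{equation}
Asymptotic normality suggests that $R_N$ is close to the Cram\'er--Rao value $B/N$. It does not say how large $N$ must be, in terms of $\M$ and $\sigma$. The same is true of the general central limit theorem for barycentres~\cite{bp}.

Several finite-sample results have appeared since~\cite{source}. For a class of radial distributions containing (\ref{eq:pdf}), Chen~\cite{chen} proved that maximum likelihood attains the minimax rate in $N$, up to logarithms, on a fixed space and over a bounded parameter set. Le Gouic, Paris, Rigollet and Stromme~\cite{lprs} proved a dimension-free inequality, which here reads
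\begin{equation}\label{eq:old}
\mbox{Euclidean-type bound\,:}\qquad R_N\leq \delta/N\qquad\quad \delta=\textstyle\sum_p\delta_p
\end{equation}
Bounds of this type now hold in all Hadamard spaces~\cite{bs,bbs,schotz}. They are sharp for Hilbert spaces, but take no advantage of negative curvature. Pennec~\cite{pennec} showed that there is such an advantage, in the two limits of highly concentrated distributions and of large $N$. For Gaussian distributions, it is considerable\,: it will be seen that $\delta_p/B_p$ is of order $(1+\kappa_p\sigma^2)^2$.

The present paper shows that the whole of this advantage is present, up to a universal factor, as soon as three samples are available. Its main result is that, for all $\M$, all $\sigma>0$ and all $N\geq3$,
\begin{equation}\label{eq:main}
\mbox{uniform efficiency\,:}\qquad
\frac{c}{N^2}\sum_p\tau_pB_p\;\leq\;R_N-\frac BN\;\leq\;\frac{C}{N^2}\sum_p\tau_pB_p\qquad\quad \tau_p=\min(1,\kappa_p\sigma^2)
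\end{equation}
where $c,C>0$ are universal constants. After the background of Section \ref{sec:geo}, the argument is developed as follows.

--- \textbf{In Section \ref{sec:var}\,:} the Hessian of squared distance is shown to be non-negative on any pair of vectors from one Weyl chamber. This allows the error of the barycentre to be cut into pieces, called balanced vectors, which can be bounded one at a time. The cutting is what avoids any logarithm of the dimension.

--- \textbf{In Section \ref{sec:mle}\,:} (\ref{eq:main}) is proved, as Proposition \ref{prop:main}. Proposition \ref{prop:opt} shows that the condition $N\geq3$ is necessary, and that every estimator has worst-case risk at least $B/(N+1)$. Proposition \ref{prop:clt} turns the asymptotic normality of~\cite{source} into a finite-sample inequality.

--- \textbf{In Section \ref{sec:matrices}\,:} the order of the risk is computed for spaces of structured covariance matrices. Table 1 compares it with (\ref{eq:old}).

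\begin{center}
\begin{tabular}{lll}
\multicolumn{3}{c}{\underline{Table 1.\,: $N\times$ risk of the barycentre, up to universal constants ($N\geq3$ and $n,m\geq2$)}}\\[0.2cm]
Space & Bound (\ref{eq:old}) & Exact order\\[0.1cm]
hyperbolic space of dimension $n$ & $n\sigma^2+n^2\sigma^4$ & $\min(n\sigma^2,1)$\\
$n\times n$ complex covariance matrices & $n^2\sigma^2+n^3\sigma^4$ & $\sigma^2+n\min(n\sigma^2,1)$\\
$n\times n$ Toeplitz covariance matrices & $n\sigma^2+\sigma^4\log n$ & $\sigma^2+n\min(\sigma^2,n)$\\
block-Toeplitz, $n\times n$ blocks of size $m$ & $nm^2\sigma^2+m^3\sigma^4\log n$ & $\sigma^2+m\min(\sigma^2,nm)+nm\min(m\sigma^2,n)$
\end{tabular}
\end{center}

Several ideas in the proof are borrowed. Controlling a likelihood through its square root is the method of~\cite{ih}. Combining a small gradient with geodesic strong convexity near the true parameter is the strategy used for Tyler's estimator by Franks and Moitra~\cite{fm}. Lau and Ramachandran~\cite{lr} removed the logarithms from that analysis, by a method different from the present one. The covering argument of Appendix \ref{app:cover} is in the spirit of Szarek~\cite{szarek}, the leave-one-out computation follows~\cite{be}, and the minimax bound is a van Trees inequality~\cite{gl}.

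Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line. The notation $X\lesssim Y$ means $X\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Also, $\av$ denotes the average over $n=1,\ldots,N$, and $\E_q\,\xi=(\E|\xi|^q)^{1/q}$.

\section{Mathematical background on symmetric spaces}\label{sec:geo}
This section collects the known facts needed below. Unless another reference is given, they are standard~\cite{helgason,gga}.

\begin{fact}[Product decomposition]\label{fact:prod}
The distribution $G(\bar x,\sigma)$ is the product of Gaussian distributions on the factors $\M_p$, all with the same $\sigma$, and barycentres are computed factor by factor~\cite{source}. Barycentres commute with isometries, so $R_N$ does not depend on $\bar x$.
\end{fact}

On $\M_0$, the barycentre is exactly normal, with risk $B_0/N$. Therefore, \textit{until Paragraph \ref{subsec:risk}, $\M$ is irreducible of non-compact type}, and the index $p$ is dropped.

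Write $\M=G/K$, where $G$ is the identity component of the isometry group and $K$ fixes $o=\bar x$. Then $G$ has trivial centre and $K$ is connected. Let $\mu$ be the normalised Haar measure of $K$. Let $\fg=\fk+\fp$ be the Cartan decomposition, with involution $\vartheta$, and identify $\fp$ with $T_o\M$. The metric extends to the scalar product $\langle X,Y\rangle=-\tr(\ad X\ad\vartheta Y)/2\kappa$ on $\fg$, whose norm is denoted $|X|$. For this scalar product, $\ad X$ is symmetric if $X\in\fp$ and skew-symmetric if $X\in\fk$. The adjoint action is written $k\cdot X$.

Let $\fa\subset\fp$ be a maximal Abelian subspace, of dimension $r$, identified with its dual, and let $\fa_+$ be the closed positive Weyl chamber. Each $v\in\fp$ has a unique $K$-conjugate $v^+\in\fa_+$. Vectors are said to \textit{share a chamber} if they all lie in $k\cdot\fa_+$ for one $k\in K$. Sums over $\alpha$ run over the positive roots, whose multiplicities are $m_\alpha$. Put
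$$
2\rho=\sum_\alpha m_\alpha\,\alpha\qquad\qquad \nu(b)=\sum_{\alpha(b)\neq0}m_\alpha\quad(b\in\fa)
$$

\begin{fact}[Roots]\label{fact:roots}
There is an orthogonal decomposition $\fp=\fa+\sum_\alpha\fp_\alpha$, where $\dim\fp_\alpha=m_\alpha$ and $(\ad a)^2=\alpha(a)^2$ on $\fp_\alpha$ for $a\in\fa$. Therefore,
\begin{equation}\label{eq:killing}
\kappa\,\langle a,b\rangle=\sum_\alpha m_\alpha\,\alpha(a)\,\alpha(b)\qquad a,b\in\fa
\end{equation}
The highest root $\beta$ belongs to $\fa_+$, has maximal length, and dominates every root on $\fa_+$. Its coefficients in the basis of simple roots are integers between $1$ and $6$.
\end{fact}

Multiplying distances and $\sigma$ by a common factor does not affect (\ref{eq:main}), so it will be assumed that $|\beta|=1$. Then $\alpha(\beta)\in\{0,\frac12,1\}$, and (\ref{eq:killing}) gives $\kappa\geq1$ and $\nu(\beta)\leq4\kappa$.

Two further norms will be used. Let $\|X\|$ be the operator norm of $\ad X$, and let $|X|_1$ be half its trace norm. For $v\in\fp$, these are $\|v\|=\beta(v^+)$ and $|v|_1=2\rho(v^+)$. The usual matrix inequalities give, for $X,Y\in\fg$ and $v,w\in\fp$,
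\begin{equation}\label{eq:norms}
|[X,Y]|\leq\|X\|\,|Y|\qquad \|[X,Y]\|\leq2\|X\|\,\|Y\|\qquad |[X,Y]|_1\leq2\|X\|\,|Y|_1\qquad \kappa\,|\langle v,w\rangle|\leq\|v\|\,|w|_1
\end{equation}
Let $U\supset K$ be the compact group of automorphisms of the complexification of $\fg$ generated by $\mathfrak{u}=\fk+\mathrm{i}\fp$. It is unitary for the Hermitian extension of the scalar product, so it preserves $\|\cdot\|$. It contains $e^{\mathrm{i}s\ad v}$ for $v\in\fp$ and $s\in\mathbb{R}$. Hence,
\begin{equation}\label{eq:cos}
\|\cos(s\ad v)X\|\leq\|X\|
\end{equation}

\begin{fact}[Rearrangement inequality]\label{fact:kostant}
If $a,b\in\fa_+$ and $g\in U$, then $\langle g\cdot a,b\rangle\leq\langle a,b\rangle$. In particular, $\langle v,w\rangle\leq\langle v^+,w^+\rangle$ for $v,w\in\fp$.
\end{fact}

This is Kostant's convexity theorem~\cite{kostant} for $U$ acting on $\mathrm{i}\mathfrak{u}$. Indeed, $\fa$ extends to a maximal Abelian subspace of $\mathrm{i}\mathfrak{u}$, in which $a$ and $b$ are dominant for a compatible ordering of the roots.

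Next, let $\varphi(t)=t\coth t$. This function is even, convex and $1$-Lipschitz, and it satisfies
\begin{equation}\label{eq:phi}
\max(1,|t|)\leq\varphi(t)\leq\sqrt{1+t^2}\qquad\qquad \tfrac14\min(|t|,t^2)\leq\varphi(t)-1\leq\min(|t|,t^2)
\end{equation}
For $v,w\in\fp$ and $x\in\M$, let $Q_v$ be the restriction of $\varphi(\ad v)$ to $\fp$, and let $v(x,w)=\Log_o(e^{-w}\cdot x)$ and $v(x)=v(x,0)$.

\begin{fact}[Squared distance]\label{fact:hess}
The gradient and Hessian of $\frac12d^2(\cdot\,,x)$ at $e^w\cdot o$, carried to $o$ by $e^{-w}$, are $-v(x,w)$ and $Q_{v(x,w)}$. The map $\Log_o$ is $1$-Lipschitz. Moreover, $\|v(g^{-1}\cdot x)\|\leq\|v(x)\|+\|v(g\cdot o)\|$ for $g\in G$, since $\exp\|v(g\cdot o)\|$ is the operator norm of $\mathrm{Ad}(g^{\pm1})$.
\end{fact}

Given points $x_1,\ldots,x_N$, the following notation is used,
$$
f(w)=\tfrac12\av d^2(e^w\cdot o,x_n)\qquad V(w)=\av v(x_n,w)\qquad v_n=v(x_n)\qquad V=V(0)\qquad \hat w=\Log_o\hat x_N
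$$
By Fact \ref{fact:hess}, if $a,b\in\fp$ commute,
\begin{equation}\label{eq:deriv}
\frac{d}{dt}f(a+tb)=-\langle V(a+tb),b\rangle\qquad\qquad\frac{d}{dt}v(x,a+tb)=-Q_{v(x,a+tb)}\,b
\end{equation}
Also, $V(\hat w)=0$. Since $Q_v\geq1$, strong convexity gives
\begin{equation}\label{eq:strong}
|\hat w-w|\leq d(\hat x_N,e^w\cdot o)\leq|V(w)|
\end{equation}

Finally, write the Iwasawa decomposition of $g\in G$ as $g=k(g)\,e^{H(g)}\,n(g)$. Harish-Chandra's function is
$\Xi(b)=\int_Ke^{-\rho(H(e^bk))}\,d\mu(k)$.

\begin{fact}[Decay of matrix coefficients~\cite{chh}]\label{fact:xi}
If $F$ is a real $K$-invariant unit vector of $L^2(\M)$ and $b\in\fa$, then $\int F(e^{-b}\cdot x)F(x)\,d\mathrm{vol}(x)\leq\Xi(b)$.
\end{fact}

\section{Geometry of the variance function}\label{sec:var}
The results of this section are deterministic, and the points $x_1,\ldots,x_N$ are arbitrary.

\subsection{Monotonicity\,: the role of Weyl chambers}
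By convexity, $f$ decreases along the geodesic from $o$ to the barycentre. Proposition \ref{prop:hess} shows that it also decreases along many other geodesics.

\begin{proposition}[Hessian of squared distance]\label{prop:hess}
Let $u,v\in\fp$ and $x\in\M$, and let $a,b$ share a chamber.\\
(i) $\langle a,Q_v\,b\rangle\geq\langle a,b\rangle\geq0$.\\
(ii) If $\hat w=a+b$, then $t\mapsto f(tb)$ is non-increasing on $[0,1]$.\\
(iii) $\|Q_v\,u\|\leq(1+3\|v\|)\,\|u\|$.\\
(iv) $e^{-t\|u\|}\,|[v(x),u]|\leq|[v(x,tu),u]|\leq e^{t\|u\|}\,|[v(x),u]|$ for $t\geq0$.
\end{proposition}

\pf recall that $\varphi(t)=1+\sum_{j\geq1}2t^2/(t^2+\pi^2j^2)$, and that $t^2/(t^2+y^2)=\int_0^\infty ye^{-ys}(1-\cos st)\,ds$ for $y>0$. Summing over $j$,
\begin{equation}\label{eq:levy}
Q_v=1+\int_0^\infty\big(1-\cos(s\ad v)\big)\,\frac{\pi\,ds}{2\sinh^2(\pi s/2)}
\end{equation}
For (i), conjugate so that $a,b\in\fa_+$. Fact \ref{fact:kostant}, with $g=e^{\pm\mathrm{i}s\ad v}$, gives $\langle\cos(s\ad v)a,b\rangle\leq\langle a,b\rangle$. Thus (i) follows from (\ref{eq:levy}) and (\ref{eq:killing}).

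For (ii), note from (\ref{eq:deriv}) and (i) that $t\mapsto\langle V(b+ta),b\rangle$ is non-increasing. It vanishes at $t=1$, so $\langle V(b),b\rangle\geq0$. This says that the convex function $f(tb)$ has a non-positive derivative at $t=1$.

For (iii), (\ref{eq:norms}), (\ref{eq:cos}) and Taylor's formula in $s$ give $\|(1-\cos(s\ad v))u\|\leq2\min(1,s^2\|v\|^2)\|u\|$. The weight in (\ref{eq:levy}) is at most $2/\pi s^2$, so the integral contributes at most $(8/\pi)\|v\|\,\|u\|$.

For (iv), put $v=v(x,tu)$. The derivative of $[v,u]$ is $-[(Q_v-1)u,u]$. Since $0\leq\varphi(t)-1\leq|t|$, its norm is at most $\|u\|\,|[v,u]|$. Gr\"onwall's inequality now applies. \epf

The following consequence of (\ref{eq:phi}) will be used together with (iv),
\begin{equation}\label{eq:comm}
\frac{|[v,u]|^2}{1+\|v\|}\leq\langle u,Q_v\,u\rangle\leq|u|^2+|u|\,|[v,u]|
\end{equation}

\subsection{Balanced vectors}
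Let $\omega_1,\ldots,\omega_r$ be the basis of $\fa$ dual to the simple roots. It generates the cone $\fa_+$. For each integer $l\geq0$, let $\fa_l$ be the span of those $\omega_j$ for which $2^l\leq\nu(\omega_j)<2^{l+1}$. A vector $u\in\fp$ is called \textit{balanced of level $l$} if $u^+\in\fa_l$. For such a vector, each of the three norms determines the other two, up to constants.

\begin{proposition}[Decomposition into balanced vectors]\label{prop:bal}
The following hold.\\
(i) $\dim\fa_l\leq16\cdot2^l$. For $b\in\fa_l$, $\nu(b)\leq16\cdot2^l$ and $|b|_1\leq16\cdot2^l\|b\|$.\\
(ii) If $u$ is balanced of level $l$, then $|u|_1\geq2^l\|u\|/6$ and $\kappa|u|^2\asymp\|u\|\,|u|_1\asymp2^l\|u\|^2$.\\
(iii) Each $w\in\fp$ is a sum of vectors $u_l$ which share a chamber, where $u_l$ is balanced of level $l$, and
$$
|w|^2\lesssim\sum_l|u_l|^2\lesssim(D/\kappa)\max_l\|u_l\|^2
$$
\end{proposition}

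\pf for $J\subset\{1,\ldots,r\}$, let $\nu_J$ be the total multiplicity of the positive roots which are non-zero on some $\omega_j$ with $j\in J$. The first step is to show that
\begin{equation}\label{eq:eight}
\nu_J\leq8\max_{j\in J}\nu(\omega_j)
\end{equation}
This is clear if $r\leq8$. Otherwise, the root system is classical, and is written in its usual coordinates.

In type $A_r$, all roots have one multiplicity $m$, and $\nu(\omega_j)=mj(r+1-j)$. Let $q=\max_{j\in J}\min(j,r+1-j)$. Each root counted by $\nu_J$ involves one of the first $q$ or last $q$ coordinates. So $\nu_J\leq2mqr$, while the maximum in (\ref{eq:eight}) is at least $mq(r+1)/2$.

In types $B_r$, $C_r$, $BC_r$ and $D_r$, let $m$ be the multiplicity of $e_i\pm e_j$, let $m'\geq0$ be the sum of those of $e_i$ and $2e_i$, and let $q=\max J$. In type $D_r$ with $q\geq r-1$, $\nu(\omega_q)$ is half of $\sum_\alpha m_\alpha$. In every other case, $\omega_j$ is a multiple of $e_1+\cdots+e_j$ for $j\leq q$. Then $\nu_J\leq q(2m(r-1)+m')$ and $\nu(\omega_q)\geq q(m(r-1)/2+m')$. This proves (\ref{eq:eight}). Part (i) follows, since $J$ has at most $\nu_J$ elements.

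For (ii), write $u^+=\sum t_j\omega_j$ with $t_j\geq0$. Each $\alpha(\omega_j)$ is a non-negative integer, so $|u|_1\geq2^l\sum t_j$, while $\|u\|\leq6\sum t_j$. The remaining claims follow from (i) and from $|u|_1^2/\nu(u^+)\leq\kappa|u|^2\leq\|u\|\,|u|_1$.

For (iii), expand $w^+$ in the basis $(\omega_j)$, group the terms by level, and conjugate back. For $l\leq l'$, (\ref{eq:norms}) and (ii) give
$$
\langle u_l,u_{l'}\rangle\leq|u_l|_1\|u_{l'}\|/\kappa\lesssim2^{(l-l')/2}|u_l|\,|u_{l'}|
$$
Summing over $l$ and $l'$ gives the first inequality. The second follows from (ii), since only levels with $2^l\leq D$ occur. \epf

\subsection{Volume growth against decay of matrix coefficients}
Roughly, the orbit $Ke^b\cdot o$ contains $e^{|b|_1}$ distinguishable points, while $\Xi(b)$ decays like $e^{-|b|_1/2}$. Three is the least integer $N$ for which $\Xi^N$ overcomes this growth. Proposition \ref{prop:K} makes both estimates precise, with losses which depend on $\nu(b)$ and not on $D$. Here, $K_b$ is the stabiliser of $b$ in $K$.

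\begin{proposition}[Estimates on the group $K$]\label{prop:K}
There is a universal $\varepsilon_0\in(0,\frac14]$ such that, for $b\in\fa_+$ and $0<\varepsilon\leq\varepsilon_0$,\\
(i) the set $\{e^Xk:X\in\fk,\ \|X\|\leq\varepsilon_0,\ k\in K_b\}$ has Haar measure at least $c^{\,\nu(b)}$,\\
(ii) the set $\Omega_\varepsilon(b)=\{e^Xk:X\in\fk,\ |\sinh(\ad b)X|_1\leq2\varepsilon|b|_1,\ k\in K_b\}$ has Haar measure at least $(c\,\varepsilon)^{\nu(b)}e^{-|b|_1}$,\\
(iii) $\Xi(b)\leq400^{\,\nu(b)}\,e^{-9|b|_1/20}$.
\end{proposition}

\pf (i) and (ii) are proved in Appendix \ref{app:cover}, and (iii) in Appendix \ref{app:xi}. \epf

\section{Maximum likelihood estimation}\label{sec:mle}
From now on, $x,x_1,\ldots,x_N$ are independent samples from $G(o,\sigma)$, and $v=v(x)$. Put
$$
L=\kappa\sigma^2\qquad\quad\tau=\min(1,L)\qquad\quad\lambda=L+\sqrt L\qquad\quad h=\delta/D\sigma^2
$$
so that $B=D\sigma^2/h=\delta/h^2$. The aim is to show that $\hat w$ is close to $V/h$. Differentiations under the integral and integrations by parts are all justified by the Gaussian decay of (\ref{eq:pdf}), since volume grows at most exponentially.

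\subsection{Moments of Gaussian distributions}
\begin{proposition}[Mean Hessian and moments]\label{prop:mom}
For all $N\geq1$ and $q\geq1$,\\
(i) $\E\,v=0$, $\E\,Q_v=h\,\mathrm{Id}$, the covariance of $v$ is $\sigma^2h\,\mathrm{Id}$, and $h\asymp1+L$,\\
(ii) $\E_q\|V\|\lesssim q\lambda/\sqrt N$ and $\E_4|V|\lesssim\sqrt{\delta/N}$.
\end{proposition}

\pf let $u\in\fp$ and let $\chi$ be a smooth function on $\fp$ which, together with its gradient, has polynomial growth. By invariance of volume, $\int\chi(v(x,tu))\,p(x|\,e^{tu}\cdot o,\sigma)\,d\mathrm{vol}(x)$ does not depend on $t$. Differentiating at $t=0$,
\begin{equation}\label{eq:stein}
\mbox{Stein identity\,:}\qquad\E\big[\langle v,u\rangle\,\chi(v)\big]=\sigma^2\,\E\,\langle Q_v\,u,\nabla\chi(v)\rangle
\end{equation}
With $\chi$ constant or linear, this shows that $v$ is centred with covariance $\sigma^2\,\E\,Q_v$. Since $K$ acts irreducibly on $\fp$, this covariance is scalar, and its trace is $\delta$. Thus $\E\,Q_v=h\,\mathrm{Id}$ and $h\geq1$. By (\ref{eq:phi}), $h^2\leq\E\tr Q_v^2/D\leq1+\kappa\delta/D=1+Lh$, so $h\leq1+L$.

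For the lower bound, recall that $v^+$ has density proportional to $e^{-|a|^2/2\sigma^2}\prod_\alpha\sinh^{m_\alpha}\alpha(a)$ on $\fa_+$~\cite{source}. This vanishes on the walls. Integration by parts along $\omega_j$ gives
$$
\sqrt\delta\,|\omega_j|\geq\E\langle v^+,\omega_j\rangle=\sigma^2\,\E\sum_\alpha m_\alpha\,\alpha(\omega_j)\coth\alpha(v^+)\geq\sigma^2\nu(\omega_j)
$$
By Fact \ref{fact:roots}, $\kappa|\omega_j|^2\leq36\,\nu(\omega_j)$. By (\ref{eq:eight}), some $j$ has $\nu(\omega_j)\geq(D-r)/8\geq D/16$. Therefore $h\geq L/576$, which proves (i).

For (ii), let $m\geq1$ be an integer. Apply (\ref{eq:stein}) to each $v_n$, with $\chi=\langle V,u\rangle^{2m-1}$. H\"older's inequality and $Q_v\leq1+\|v\|$ give
\begin{equation}\label{eq:marg}
\big(\E_{2m}\langle V,u\rangle\big)^2\leq\frac{2m\sigma^2}{N}\,\big(1+\E_m\|v\|\big)\,|u|^2
\end{equation}
Write $V=k_0\cdot V^+$, and let $k=e^Xk'$ belong to the set in (i) of Proposition \ref{prop:K}, with $b=\beta$. By (\ref{eq:norms}),
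$$
\langle V,k_0k\cdot\beta\rangle=\langle e^{-\ad X}V^+,\beta\rangle\geq\|V\|-\|e^{-\ad X}V^+-V^+\|\geq\|V\|/2
$$
Since $\nu(\beta)\leq4\kappa$, it follows that $\|V\|^{2m}\leq4^mC^\kappa\int_K\langle V,k\cdot\beta\rangle^{2m}d\mu(k)$. Take $m=\lceil q\kappa\rceil$. Then (\ref{eq:marg}) yields
$$
\big(\E_{2m}\|V\|\big)^2\lesssim(qL/N)\,\big(1+\E_{2m}\|v\|\big)
$$
For $N=1$, this quadratic inequality gives $\E_{2m}\|v\|\lesssim q\lambda$. Substituting back, and using $L(1+\lambda)\lesssim\lambda^2$, proves the first bound. The second follows by summing (\ref{eq:marg}), with $m=2$, over an orthonormal basis, since $1+\lambda\asymp h$. \epf

Proposition \ref{prop:mom} has the following consequences, which will be used freely,
\begin{equation}\label{eq:orders}
h\asymp1+\lambda\qquad\quad\lambda/h\asymp\sqrt\tau\qquad\quad\kappa B/D\asymp\tau\qquad\quad B\asymp D\min(\sigma^2,1/\kappa)
\end{equation}
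It also shows that the Fisher information, the covariance of $v/\sigma^2$, equals $(D/B)\,\mathrm{Id}$, in agreement with (\ref{eq:B}).

\subsection{Localisation\,: the role of three samples}
\begin{proposition}[Growth of the variance function]\label{prop:growth}
Let $N\geq3$. There is a universal $s_0\geq3$ such that the following hold.\\
(i) If $L\geq1$ and $s\geq s_0$, then with probability at least $1-Ce^{-cNs}$,
\begin{equation}\label{eq:growth}
\av\|v_n\|\leq sL\qquad\mbox{and}\qquad f(u)-f(0)\geq\sigma^2|u|_1/10\quad\mbox{for all balanced $u$ with $\|u\|=s$}
\end{equation}
(ii) For every $\sigma>0$, $\E_4|\hat w|\lesssim\sqrt B$.
\end{proposition}

\pf by Proposition \ref{prop:mom} for one sample, $\E\exp(c\|v\|/L)\leq2$. So the first inequality in (\ref{eq:growth}) fails with probability at most $2^Ne^{-cNs}$. For the second, introduce the square root of the likelihood ratio,
$$
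\Lambda(u)=\exp\left[-N\big(f(u)-f(0)\big)/2\sigma^2\right]
$$
Fix a level $l$. Choose a $(1/s)$-net, for $\|\cdot\|$, of the set $\{b\in\fa_l\cap\fa_+:\|b\|=s\}$. By Proposition \ref{prop:bal}, it needs at most $(3s^2)^{16\cdot2^l}$ points. For each point $b$ of the net, Fact \ref{fact:xi} with $F=p(\cdot|\,o,\sigma)^{1/2}$, and (iii) of Proposition \ref{prop:K}, give
\begin{equation}\label{eq:upper}
\E\int_K\Lambda(k\cdot b)\,d\mu(k)\leq\Xi(b)^N\leq\exp\left[CN2^l-\tfrac{9}{20}N|b|_1\right]
\end{equation}

Suppose now that $\av\|v_n\|\leq sL$, but that some $u=k_0\cdot u^+$ of level $l$ violates (\ref{eq:growth}). Let $b$ be a point of the net with $\|b-u^+\|\leq1/s$. Let $\varepsilon=s^{-2}$, which is at most $\varepsilon_0$ for large $s_0$, and let $k=e^Xk'\in\Omega_\varepsilon(b)$. Join $e^u\cdot o$ to $k_0ke^b\cdot o$ by the two successive curves $g(t)\cdot o$, $t\in[0,1]$, where
$$
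g(t)=k_0\,e^{(1-t)u^++tb}\qquad\mbox{and then}\qquad g(t)=k_0\,e^{tX}e^b
$$
Carried to $o$ by $g(t)^{-1}$, their velocities are $b-u^+$ and $-\sinh(\ad b)X$. Both have $|\cdot|_1$ norm at most $32\cdot2^l/s$. By Fact \ref{fact:hess}, the gradient of $\frac12\av d^2(\cdot\,,x_n)$ along these curves, carried to $o$ in the same way, has $\|\cdot\|$ norm at most $sL+s\leq2sL$. The last inequality in (\ref{eq:norms}) then gives $f(k_0k\cdot b)\leq f(u)+C\sigma^22^l$. Since $|u|_1\leq|b|_1+16\cdot2^l$,
$$
f(k_0k\cdot b)-f(0)\leq\sigma^2\big(|b|_1/10+C2^l\big)\qquad\mbox{for all }k\in\Omega_\varepsilon(b)
$$
By (ii) of Proposition \ref{prop:K}, this implies
\begin{equation}\label{eq:lower}
\int_K\Lambda(k\cdot b)\,d\mu(k)\geq(c/s^2)^{16\cdot2^l}\exp\left[-|b|_1-\tfrac1{20}N|b|_1-CN2^l\right]
\end{equation}

Because $N\geq3$, one has $\frac9{20}N-\frac1{20}N-1\geq N/15$. Moreover, $|b|_1\geq2^ls/6$. By (\ref{eq:upper}) and Markov's inequality, the probability that (\ref{eq:lower}) holds for some point of the net is at most
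$$
\exp\left[-N2^l\big(s/90-C-C\log s\big)\right]
$$
Taking $s_0$ large and summing over $l\geq0$ proves (i).

For (ii), assume first that $L\geq1$, and write $\hat w=\sum u_l$ as in Proposition \ref{prop:bal}. If $\|u_l\|\geq s$ for some $l$, then $u=s\,u_l/\|u_l\|$ satisfies $f(u)\leq f(0)$, by (ii) of Proposition \ref{prop:hess}. This contradicts (\ref{eq:growth}). Thus $\max_l\|u_l\|$ has a universal exponential tail, and $\E_4|\hat w|\lesssim\sqrt{D/\kappa}\asymp\sqrt B$. If $L<1$, then $\delta\asymp B$, and it is enough to use $|\hat w|\leq|V|$, from (\ref{eq:strong}). \epf

\subsection{Linearisation of the barycentre}
Let $\Pi$ be the nearest-point projection, for $|\cdot|$, onto the convex set $\{w\in\fp:\|w\|\leq1\}$. It is $1$-Lipschitz, with $|\Pi w|\leq|w|$ and $\|\Pi w\|\leq\|w\|$. Also, $|w-\Pi w|\leq\|w\|\,|w|$. Put $w_0=\Pi(V/h)$. By Proposition \ref{prop:mom},
\begin{equation}\label{eq:proj}
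\E_2|V-hw_0|\leq\E_2\big(\|V\|\,|V|\big)/h\lesssim\sqrt{\tau\delta}/N
\end{equation}

\begin{proposition}[Approximate critical point]\label{prop:crit}
For $N\geq3$, $\E_2|V(w_0)|\lesssim\sqrt{\tau\delta}/N$.
\end{proposition}

\pf for fixed $w$, let $\Gamma(w)=-\E\,v(x,w)$ and $\zeta(x,w)=v(x,w)-v(x)+\Gamma(w)$. Then $\E\,\zeta(x,w)=0$, $\zeta(x,0)=0$, and
\begin{equation}\label{eq:split}
V(w_0)=(V-hw_0)+\big(hw_0-\Gamma(w_0)\big)+\av\zeta(x_n,w_0)
\end{equation}
The first term is bounded by (\ref{eq:proj}). So is the second, once it is shown that
\begin{equation}\label{eq:bias}
|\Gamma(w)-hw|\lesssim h\,\|w\|\,|w|\qquad\mbox{for }\|w\|\leq1
\end{equation}

To prove (\ref{eq:bias}), it is enough, by equivariance and continuity, to take $w=a$ in the interior of $\fa_+$. The $K$-invariant function $\frac12\E\,d^2(\cdot\,,x)$ has gradient $\Gamma(a)$ and Hessian $\E\,Q_{v(x,a)}$ at $e^a\cdot o$. The gradient is orthogonal to the $K$-orbit, so $\Gamma(a)\in\fa$. For $Y\in\fp_\alpha$, there is a Killing field, generated by an element of $\fk$, whose value at $e^a\cdot o$ is $\sinh(\alpha(a))\,Y$, in the parallel frame along $e^{\fa}\cdot o$. This field commutes with the gradient field. Differentiating it in the direction $\Gamma(a)$ therefore shows that the Hessian acts on $\fp_\alpha$ as the scalar $\alpha(\Gamma(a))\coth\alpha(a)$.

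A $1$-Lipschitz function of symmetric matrices is $1$-Lipschitz for the Hilbert--Schmidt norm. Also, $|v(x,a)-v|\leq(2+\|v\|)|a|$, by (\ref{eq:deriv}). Hence,
$$
\sum_\alpha m_\alpha\big[\alpha(\Gamma(a))\coth\alpha(a)-h\big]^2\leq\big\|\E\,(Q_{v(x,a)}-Q_v)\big\|_{\mathrm{HS}}^2\leq2\kappa\,\E|v(x,a)-v|^2\lesssim\kappa h^2|a|^2
$$
Multiply each term by $\tanh^2\alpha(a)\leq\|a\|^2$, and use $|\tanh t-t|\leq t^2$. This gives $\sum m_\alpha\,\alpha(\Gamma(a)-ha)^2\lesssim\kappa h^2\|a\|^2|a|^2$, which is (\ref{eq:bias}), by (\ref{eq:killing}).

For the third term in (\ref{eq:split}), a Lipschitz estimate is needed. The derivative of $v(x,w)$ with respect to $w$, in the direction $u$, is
$$
-Q_{v(x,w)}Y_{\fp}-[Y_{\fk},v(x,w)]\qquad\mbox{where}\quad Y=Y_{\fk}+Y_{\fp}=\int_0^1e^{-s\ad w}u\,ds
$$
If $\|w\|\leq1$, then $|Y-u|\leq\|w\|\,|u|$, so this derivative differs from $-u$ by at most $C(\|v(x)\|+\|w\|)|u|$. Subtracting its expectation gives, for $\|w\|,\|w'\|\leq1$,
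\begin{equation}\label{eq:lip}
|\zeta(x,w)-\zeta(x,w')|\lesssim\big(\|v(x)\|+\lambda+\|w\|+\|w'\|\big)\,|w-w'|
\end{equation}

For $n\neq j$, define
$$
w^n=\Pi\Big(\frac{V-v_n/N}{h}\Big)\qquad w^{nj}=\Pi\Big(\frac{V-(v_n+v_j)/N}{h}\Big)\qquad\zeta_n=\zeta(x_n,w^n)\qquad\zeta_n^j=\zeta(x_n,w^{nj})
$$
By Proposition \ref{prop:mom}, each of $\|v_n\|$, $\|w_0\|$, $\|w^n\|$, $\|w^{nj}\|$ has $\E_4\lesssim\lambda$. Each of $|w_0-w^n|$, $|w^n-w^{nj}|$, $|w^n|/\sqrt N$ has $\E_4\lesssim\sqrt\delta/Nh$. Therefore, by (\ref{eq:lip}),
$$
\E_2|\zeta(x_n,w_0)-\zeta_n|+\E_2|\zeta_n-\zeta_n^j|+\E_2|\zeta_n|/\sqrt N\lesssim\sqrt{\tau\delta}/N
$$
Both $\zeta_j$ and $\zeta_j^n$ integrate to zero over $x_j$, on which $\zeta_n^j$ does not depend. The same holds with $n$ and $j$ exchanged. Thus,
$$
\E\langle\zeta_n,\zeta_j\rangle=\E\langle\zeta_n-\zeta_n^j\,,\,\zeta_j-\zeta_j^n\rangle\lesssim\tau\delta/N^2
$$
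Expanding the square gives $\E|\av\zeta_n|^2\lesssim\tau\delta/N^2$, and the same bound follows for $\av\zeta(x_n,w_0)$. \epf

To pass from Proposition \ref{prop:crit} to the barycentre, inequality (\ref{eq:strong}) has to be improved by a factor $h$. This is done in the next proof.

\begin{proposition}[Linearisation]\label{prop:lin}
For $N\geq3$, $\E\,|\hat w-V/h|^2\lesssim\tau B/N^2$.
\end{proposition}

\pf by (\ref{eq:proj}), it is enough to bound $\E|\hat w-w_0|^2$. If $L\leq40s_0$, then $\delta\asymp B$, and the bound follows from (\ref{eq:strong}) and Proposition \ref{prop:crit}.

Assume $L>40s_0$, so $\tau=1$ and $h\asymp\lambda\asymp L$. Let $\eta\leq1/20$ be a small universal constant, to be fixed below. Let $\mathcal{G}$ be the event that (\ref{eq:growth}) holds with $s=s_0$ and that $\|V\|\leq\eta L$. It will be shown that
\begin{equation}\label{eq:improved}
|\hat w-w_0|\lesssim|V(w_0)|/h\qquad\mbox{on }\mathcal{G}
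\end{equation}
This is sufficient. Indeed, Proposition \ref{prop:crit} then bounds the contribution of $\mathcal{G}$ by $CB/N^2$. The complement of $\mathcal{G}$ has probability $\lesssim N^{-4}$, by Proposition \ref{prop:growth} and by Proposition \ref{prop:mom} with $q=8$. Since $\E_4|\hat w-w_0|\lesssim\sqrt B$, it also contributes at most $CB/N^2$, by the Cauchy--Schwarz inequality. In the following proof of (\ref{eq:improved}), constants do not depend on $\eta$.

First, let $u$ be balanced with $\|u\|=s_0$. Taylor's formula, (\ref{eq:norms}), (\ref{eq:comm}) and (iv) of Proposition \ref{prop:hess} give
$$
\sigma^2|u|_1/10\leq f(u)-f(0)\leq\eta\,\sigma^2|u|_1+|u|^2+e^{s_0}|u|\av|[v_n,u]|
$$
Here, $\sigma^2|u|_1\geq L|u|^2/s_0$. With $c_1=e^{-s_0}/40s_0$, it follows that
\begin{equation}\label{eq:expand}
\av|[v_n,u]|\geq c_1L\,|u|
\end{equation}
By homogeneity, this holds for every balanced $u$.

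Second, move the origin to $e^{w_0}\cdot o$. Put $x_n'=e^{-w_0}\cdot x_n$, $v_n'=v(x_n')$ and $V'=\av v_n'=V(w_0)$. By (\ref{eq:deriv}) and (iii) of Proposition \ref{prop:hess}, $\|v_n'-v_n\|\leq(4+3\|v_n\|)\|w_0\|$. Since $\|w_0\|\lesssim\eta$, this gives $\av\|v_n'-v_n\|\lesssim\eta L$, and hence $\|V'\|\lesssim\eta L$. By (\ref{eq:norms}), if $\eta$ is small, (\ref{eq:expand}) holds for the $v_n'$, with $c_1/2$ in place of $c_1$.

Let $u$ be balanced with $\|u\|\leq1$, and let $t\in[0,1]$. Then $\|v(x_n',tu)\|\leq\|v_n\|+2$. By (\ref{eq:comm}), (iv) of Proposition \ref{prop:hess}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rsc}
\av\langle u,Q_{v(x_n',tu)}\,u\rangle\geq\frac{e^{-2}\big(\av|[v_n',u]|\big)^2}{3+\av\|v_n\|}\geq c_2L\,|u|^2
\end{equation}
where $c_2>0$ is universal.

Third, let $e^z\cdot o$ be the barycentre of the $x_n'$, and write $z=\sum u_l$ as in Proposition \ref{prop:bal}. Fix $l$ and put $u=u_l/\max(1,\|u_l\|)$. By (ii) of Proposition \ref{prop:hess}, applied to the $x_n'$, their variance function has a non-positive derivative along $tu$ at $t=1$. In view of (\ref{eq:deriv}) and (\ref{eq:rsc}), this means that
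\begin{equation}\label{eq:piece}
c_2L\,|u|^2\leq\langle V',u\rangle
\end{equation}
If $\|u\|=1$, then $\langle V',u\rangle\leq\|V'\|\,|u|_1/\kappa\lesssim\eta L|u|^2$, by (ii) of Proposition \ref{prop:bal}. For small $\eta$, this contradicts (\ref{eq:piece}). So $u=u_l$ for every $l$. Summing (\ref{eq:piece}) over $l$ gives $L|z|^2\lesssim\langle V',z\rangle$. Since $|\hat w-w_0|\leq d(\hat x_N,e^{w_0}\cdot o)=|z|$, this proves (\ref{eq:improved}). \epf

\subsection{Risk, optimality and normal approximation}\label{subsec:risk}
In the statements of this paragraph, $\M$ is any simply connected Riemannian symmetric space of non-positive curvature, and the notation is that of the introduction.

\begin{proposition}[Main result\,: uniform efficiency]\label{prop:main}
For all $\sigma>0$ and $N\geq3$,
$$
R_N-\frac BN\asymp\frac1{N^2}\sum_p\tau_pB_p\qquad\mbox{and}\qquad B_p\asymp\frac{D_p\,\sigma^2}{1+\kappa_p\sigma^2}
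$$
In particular, $B/N\leq R_N\leq(1+C/N)\,B/N$.
\end{proposition}

\pf by Fact \ref{fact:prod}, assume $\M$ is irreducible of non-compact type. The order of $B$ was found in (\ref{eq:orders}). Since barycentres commute with isometries, the expectation of $\langle v(\hat x_N,tu),u\rangle$, when the samples are drawn from $G(e^{tu}\cdot o,\sigma)$, does not depend on $t$. Differentiate at $t=0$, and sum over $u$ in an orthonormal basis of $\fp$. This gives
\begin{equation}\label{eq:cr}
\E\langle V,\hat w\rangle=\frac{\sigma^2}{N}\,(D+\E\,\psi)\qquad\mbox{where}\quad\psi=\tr Q_{\hat w}-D=\sum_\alpha m_\alpha\big[\varphi(\alpha(\hat w^+))-1\big]\geq0
\end{equation}
Expanding $|\hat w-V/h|^2$, and using $\E|V/h|^2=B/N$, yields
\begin{equation}\label{eq:identity}
\mbox{exact risk identity\,:}\qquad R_N-\frac BN=\E\,|\hat w-V/h|^2+\frac{2B}{ND}\,\E\,\psi
\end{equation}
By Proposition \ref{prop:lin} and (\ref{eq:orders}), it remains to show that $\E\,\psi\asymp\kappa B/N$.

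Proposition \ref{prop:lin} implies $\E|\hat w|^2\lesssim B/N$. Since $\psi\leq\kappa|\hat w|^2$, by (\ref{eq:phi}), the upper bound follows.

For the lower bound, note from (\ref{eq:phi}) that $st\leq s^2+4(\varphi(t)-1)$ for $s\in[0,1]$ and $t\geq0$. Let $W=V/Ah$, where $A$ is a large constant. When $\|W\|\leq1$, Fact \ref{fact:kostant} and (\ref{eq:killing}) give $\kappa\langle W,\hat w\rangle\leq\kappa|W|^2+4\psi$. When $\|W\|>1$, one has $\langle W,\hat w\rangle\leq\|W\|\,|W|\,|\hat w|$. Therefore, by (\ref{eq:cr}) and Proposition \ref{prop:mom},
$$
\frac{B}{AN}\leq\E\langle W,\hat w\rangle\leq\frac4\kappa\,\E\,\psi+\E|W|^2+\E_4\|W\|\;\E_4|W|\;\E_2|\hat w|\leq\frac4\kappa\,\E\,\psi+\frac{CB}{A^2N}
$$
Choosing $A=2C$ completes the proof. \epf

The lower bound in Proposition \ref{prop:main} shows that the order $1/N$ of the relative error cannot be improved, on any non-Euclidean space. The next proposition concerns the choice of estimator and the range of $N$.

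\begin{proposition}[Optimality]\label{prop:opt}
The following hold.\\
(i) For $N\geq1$, every estimator $T$ of $\bar x$, even one which knows $\sigma$, satisfies $\sup_{\bar x}\E\,d^2(T,\bar x)\geq B/(N+1)$.\\
(ii) If $\M$ is of non-compact type and $\sigma\to\infty$, then $B$ remains bounded, while $R_1\to\infty$ and $R_2\to\infty$.
\end{proposition}

\pf for (i), draw the centre $y$ from $G(o,\sigma)$, and then the samples from $G(y,\sigma)$. Let $S_p$ be the component along $\M_p$ of the gradient, in $y$, of the joint log-density. This gradient is $\sigma^{-2}(\Log_yo+\sum_n\Log_yx_n)$. Given $y$, the vectors $\Log_yx_n$ are independent and centred, so $\E|S_p|^2=(N+1)\delta_p/\sigma^4$.

The Laplacian of $\frac12d^2(\cdot\,,T_p)$ on $\M_p$ is at least $D_p$. Integrating by parts in $y_p$, with the samples fixed,
$$
D_p\leq\E\,\langle\Log_{y_p}T_p\,,S_p\rangle\leq\E_2\,d(T_p,y_p)\;\E_2|S_p|
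$$
Thus $\E\,d^2(T_p,y_p)\geq B_p/(N+1)$. Summing over $p$ bounds the Bayes risk from below, and so proves (i).

For (ii), assume $\M$ is irreducible. By Proposition \ref{prop:mom}, $B\lesssim D/\kappa$ and $R_1=\delta\geq D\sigma^2$. The point $\hat x_2$ is equidistant from $x_1$ and $x_2$, so $2\,d(\hat x_2,o)\geq\big||v_1|-|v_2|\big|$. The density of $v^+$ on $\fa_+$ is proportional to
$$
\exp\left[-|a-2\sigma^2\rho|^2/2\sigma^2\right]\prod_\alpha\big(1-e^{-2\alpha(a)}\big)^{m_\alpha}
$$
and $\rho$ is interior to $\fa_+$. By dominated convergence, $(v^+-2\sigma^2\rho)/\sigma$ converges in law to a standard normal vector. Hence $(|v|-2\sigma^2|\rho|)/\sigma$ converges in law to a standard normal variable. Fatou's lemma gives $\liminf R_2/\sigma^2\geq1/2$. \epf

Finally, let $\mathcal{I}$ be the Fisher information, equal to $D_p/B_p$ on the tangent space of $\M_p$. Let $\mathcal{W}_2$ denote the quadratic Wasserstein distance.

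\begin{proposition}[Normal approximation]\label{prop:clt}
Let $N\geq3$, let $\pi_N$ be the law of $\sqrt N\,\mathcal{I}^{1/2}\Log_{\bar x}\hat x_N$, and let $\pi_\infty$ be the standard normal law on $T_{\bar x}\M$. Then
$$
\mathcal{W}_2^2(\pi_N,\pi_\infty)\lesssim\frac1N\sum_p\tau_pD_p\leq\frac{\dim\M}{N}
$$
\end{proposition}

\pf both laws are products, so assume $\M$ is irreducible of non-compact type. By Proposition \ref{prop:lin}, the mean squared distance from $\sqrt{ND/B}\,\hat w$ to $S=\sqrt{N/\sigma^2h}\;V$ is $\lesssim\tau D/N$.

By (\ref{eq:stein}), $\E[S\,\chi(S)]=\E[\Theta\,\nabla\chi(S)]$ for test functions $\chi$, where $\Theta=\E[\av Q_{v_n}/h\,|\,S]$. For a centred random vector with a density, such an identity implies that its squared $\mathcal{W}_2$ distance to the standard normal law is at most $\E\|\Theta-\mathrm{Id}\|_{\mathrm{HS}}^2$~\cite{lnp} (Proposition 3.1). By independence, by $\E\,Q_v=h\,\mathrm{Id}$, and by (\ref{eq:phi}),
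$$
\E\|\Theta-\mathrm{Id}\|_{\mathrm{HS}}^2\leq\frac{\E\|Q_v-\mathrm{Id}\|_{\mathrm{HS}}^2}{Nh^2}\leq\frac{\kappa\delta}{Nh^2}\asymp\frac{\tau D}{N}
$$
The triangle inequality concludes the proof. \epf

\rem{1}the barycentre does not use $\sigma$, so these results apply whether or not $\sigma$ is known. The estimation of $\sigma$ itself is not treated here. The universal constants produced by the proofs are far from optimal, and have not been computed. \hfill$\blacksquare$

\section{Application to spaces of structured covariance matrices}\label{sec:matrices}
By Propositions \ref{prop:mom} and \ref{prop:main}, for $N\geq3$,
\begin{equation}\label{eq:apply}
NR_N\asymp\sum_p\frac{D_p\,\sigma^2}{1+\kappa_p\sigma^2}\qquad\mbox{whereas}\qquad\delta\asymp\sum_pD_p\,\sigma^2\,(1+\kappa_p\sigma^2)
\end{equation}
Table 1 therefore requires only the pairs $(D_p,\kappa_p)$. For hyperbolic space of curvature $-1$, the single pair is $(n,n-1)$. The spaces below carry the metrics of~\cite{source} (Section IV). Recall that multiplying a metric tensor by $j$ divides $\kappa$ by $j$.

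\subsection{Complex covariance matrices}
With the metric $\tr(Y^{-1}dY)^2$, this space is the product of a line and of an irreducible space of dimension $n^2-1$. The positive roots are $(a_i-a_j)/2$, for $i<j$, with multiplicity $2$. So $\kappa=n/2$, by (\ref{eq:killing}). When $\sigma=1$, the risk is of order $n/N$, which is smaller than (\ref{eq:old}) by a factor of order $n^2$.

\subsection{Toeplitz covariance matrices}
This space is the product of a line and of $n-1$ discs, with metrics $j\,|dz|^2/(1-|z|^2)^2$ for $j=1,\ldots,n-1$. The corresponding pairs are $(2,4/j)$. Hence $NR_N\asymp\sigma^2+\sum_j\min(\sigma^2,j)$, which gives the third line of Table 1.

\subsection{Block-Toeplitz covariance matrices}
The model of~\cite{source} is the product of the space of $m\times m$ Toeplitz covariance matrices, with its metric multiplied by $n$, and of $n-1$ Siegel discs, with their metrics multiplied by $j=1,\ldots,n-1$. The Siegel disc has dimension $m(m+1)$. Its positive roots are $a_i\pm a_k$, for $i<k$, and $2a_i$, all with multiplicity $1$. So the discs give the pairs $(m(m+1),\,2(m+1)/j)$. Substitution in (\ref{eq:apply}) gives the last line of Table 1.

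\rem{2}if $Z_p$ is the normalising factor on $\M_p$, then $\delta_p=\sigma^3(\log Z_p)'(\sigma)$. Any method for computing normalising factors thus provides $B$, and hence the risk, with a relative error at most $C/N$ for matrices of every size. \hfill$\blacksquare$

\appendices
\section{Haar measure of small neighbourhoods}\label{app:cover}
This appendix proves (i) and (ii) of Proposition \ref{prop:K}. Assume $b\neq0$ and write $\nu=\nu(b)$. Let $\fk_b$ be the Lie algebra of $K_b$, and $\fm$ its orthogonal complement in $\fk$. Then $\dim\fm=\nu$, and the eigenvalues of $(\ad b)^2$ on $\fm$ are the non-zero $\alpha(b)^2$, with multiplicities $m_\alpha$. Let $\mathcal{B}=\{X\in\fm:\|X\|\leq1\}$. This set is invariant under $K_b$.

\textbf{-- A chart of universal size\,:} the orthogonal projection $P:\fk\to\fk_b$ is the limit of the averages of $\cos(s\ad b)$ over long intervals. By (\ref{eq:cos}), $\|PX\|\leq\|X\|$. Consider the map $\Psi(X)=\log(e^{X-PX}e^{PX})$ on $\fk$. By (\ref{eq:norms}), its Baker--Campbell--Hausdorff series is dominated by a universal numerical series. So, on a $\|\cdot\|$-ball of universal radius, $\Psi-\mathrm{Id}$ is $\frac12$-Lipschitz. There, $\Psi$ is injective, and the image of a ball of radius $t$ about $0$ contains the ball of radius $t/2$. For a sufficiently small universal $\varepsilon_0$, the set $\Omega=\exp(\varepsilon_0\mathcal{B})K_b$ therefore has the following properties.

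(a) $e^Y\in\Omega$ whenever $Y\in\fk$ and $\|Y\|\leq\varepsilon_0/4$.

(b) The map $X\mapsto e^XK_b$ is injective on $\varepsilon_0\mathcal{B}$. Indeed, if $e^{-X'}e^X\in K_b$, this element is $e^Y$ with $\|Y\|\leq C\varepsilon_0$. Since $e^{\ad Y}b=b$ and $\|Y\|<2\pi$, one has $Y\in\fk_b$. Then $\Psi(X'+Y)=\Psi(X)$, so $X=X'$.

(c) For the quotient metric on $K/K_b$, the Jacobian of this map lies between $2^{-\nu}$ and $2^\nu$. Indeed, its differential is the compression to $\fm$ of $(1-e^{-\ad X})/\ad X$, which is within $1/2$ of the identity.

By (b) and (c), for every compact $E\subset\varepsilon_0\mathcal{B}$,
\begin{equation}\label{eq:chart}
\mu\big(\exp(E)K_b\big)\geq4^{-\nu}\,\mu(\Omega)\;\mathrm{vol}(E)/\mathrm{vol}(\varepsilon_0\mathcal{B})
\end{equation}

\textbf{-- A bound on the diameter of $K$\,:} every $k\in K$ is of the form $e^Y$ with $\|Y\|\leq4\pi$. To see this, let $\mathfrak{t}$ be the Lie algebra of a maximal torus of $K$ containing $k$. Choose $Y\in\mathfrak{t}$ with $e^Y=k$ and $|Y|$ minimal. Extend $\mathfrak{t}$ to a maximal Abelian subalgebra $\mathfrak{h}$ of $\mathfrak{u}$. For $Z\in\mathfrak{h}$, the vector $Z+\vartheta Z\in\fk$ commutes with $\mathfrak{t}$, so it lies in $\mathfrak{t}$. In particular, $\vartheta\mathfrak{h}=\mathfrak{h}$.

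The non-zero eigenvalues of $\ad Z$ are of the form $\mathrm{i}\langle\gamma,Z\rangle$, where $\gamma\in\mathfrak{h}$ runs over the roots of $\mathfrak{u}$. Since Cartan numbers are integers, $Z_\gamma=4\pi\gamma/|\gamma|^2$ satisfies $e^{\ad Z_\gamma}=1$, and so does $\vartheta Z_\gamma$. Thus $Z=Z_\gamma+\vartheta Z_\gamma\in\mathfrak{t}$ has $e^Z=1$. By minimality of $Y$,
$$
2\,|\langle Y,Z_\gamma\rangle|=|\langle Y,Z\rangle|\leq|Z|^2/2\leq2\,|Z_\gamma|^2
$$
This says $|\langle\gamma,Y\rangle|\leq4\pi$ for every $\gamma$, as required.

\textbf{-- Proof of (i)\,:} let $q=\lceil16\pi/\varepsilon_0\rceil$. By (a) and the diameter bound, $K=\Omega^q=\exp(\varepsilon_0\mathcal{B})^qK_b$. Choose an $\eta$-net of $\varepsilon_0\mathcal{B}$, for $\|\cdot\|$, with at most $(3/\eta)^\nu$ points. Given $g=e^{X_1}\cdots e^{X_q}$, with $X_i\in\varepsilon_0\mathcal{B}$, let $g'$ be obtained by replacing each $X_i$ by a nearest point $X_i'$ of the net. Then $g'^{-1}g$ is a product of $K$-conjugates of the elements $e^{-X_i'}e^{X_i}$. For a small universal $\eta$, the Baker--Campbell--Hausdorff formula gives $g'^{-1}g=e^Y$ with $\|Y\|\leq Cq\eta\leq\varepsilon_0/4$. By (a), $gK_b\subset g'\Omega$. So $K$ is covered by $(3/\eta)^{q\nu}$ translates of $\Omega$, and $\mu(\Omega)\geq c^\nu$.

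\textbf{-- Proof of (ii)\,:} let $T=\ad b/\sinh(\ad b)$, acting on $\fm$. The function $t/\sinh t$ is the characteristic function of the probability density $\frac\pi4\cosh^{-2}(\pi s/2)$. So $T\mathcal{B}\subset\mathcal{B}$, by (\ref{eq:cos}). Since $\sinh t\leq te^t$ for $t\geq0$, $\det T\geq e^{-|b|_1}$. For $X\in\varepsilon\mathcal{B}$, (\ref{eq:norms}) gives
$$
|\sinh(\ad b)\,TX|_1=|[b,X]|_1\leq2\varepsilon|b|_1
$$
Thus $\exp(\varepsilon T\mathcal{B})K_b\subset\Omega_\varepsilon(b)$, and (\ref{eq:chart}) with $E=\varepsilon T\mathcal{B}$ proves (ii). \hfill$\blacksquare$

\section{A uniform bound on Harish-Chandra's function}\label{app:xi}
This appendix proves (iii) of Proposition \ref{prop:K}. Let $\mathcal{N}$ be the nilpotent subgroup of $G$ associated with the negative roots. It is the semidirect product $\mathcal{N}_0\,\mathcal{N}_1$, where $\mathcal{N}_0$ corresponds to the roots which vanish on $b$, and the normal subgroup $\mathcal{N}_1$ to the others. Two classical formulae are needed~\cite{gga} (Chapter I, \S5 and Chapter IV, \S6).

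First, if a function $F\geq0$ on $K$ is right-invariant under the centraliser of $\fa$, then
\begin{equation}\label{eq:KN}
\int_KF\,d\mu=\mathrm{const}\times\int_{\mathcal{N}}F(k(y))\,e^{-2\rho(H(y))}\,dy
\end{equation}
Second, by the formula of Gindikin and Karpelevich, for $\eta>0$,
\begin{equation}\label{eq:GK}
I(\eta)=\int_{\mathcal{N}_1}e^{-(1+\eta)\rho(H(y))}\,dy=\mathrm{const}\times\prod_\alpha\mathbf{c}_\alpha\big(\eta\,\langle\rho,\alpha\rangle/|\alpha|^2\big)
\end{equation}
The constant does not depend on $\eta$, and the product is over the indivisible roots with $\alpha(b)>0$. In terms of Euler's Gamma function, after using the duplication formula,
$$
\mathbf{c}_\alpha(z)=\frac{\Gamma(\frac z2)}{\Gamma(\frac z2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)}\times\frac{\Gamma(\frac{z+1}2)}{\Gamma(\frac{z+1}2+\frac{m_\alpha}4)}
$$
The function $\Gamma'/\Gamma$ increases by at most $\lceil a\rceil/t$ between $t$ and $t+a$. Hence $-z\,(\log\mathbf{c}_\alpha)'(z)\leq2(m_\alpha+m_{2\alpha})$ for $z>0$. Integrating this inequality,
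\begin{equation}\label{eq:ratio}
I(\eta)/I(1)\leq\eta^{-2\nu(b)}\qquad\mbox{for }0<\eta\leq1
\end{equation}

Now put $\Delta_t(k)=\rho(tb)-\rho(H(e^{tb}k))$. The derivative of $\rho(H(e^{tb}k))$ in $t$ is $\langle\rho,k_t^{-1}\cdot b\rangle$, where $k_t=k(e^{tb}k)$. Since $(-\rho)^+=\rho$, Fact \ref{fact:kostant} shows that it lies between $-\rho(b)$ and $\rho(b)$. So $\Delta_t$ increases to a limit $\Delta_\infty$, and $\Delta_1\leq2\rho(b)$. Therefore,
\begin{equation}\label{eq:xi1}
\Xi(b)=e^{-\rho(b)}\int_Ke^{\Delta_1}d\mu\leq e^{-(1-2\eta)\rho(b)}\int_Ke^{(1-\eta)\Delta_\infty}d\mu
\end{equation}

To compute the last integral, let $y=y_0y_1$ with $y_0\in\mathcal{N}_0$ and $y_1\in\mathcal{N}_1$. Then $\Delta_t(k(y))=\rho(H(y))-\rho(H(e^{tb}ye^{-tb}))$, and $e^{tb}ye^{-tb}\to y_0$. The Iwasawa components of $y_0$ centralise $b$, so they normalise $\mathcal{N}_1$. Let $y_1'$ be the conjugate of $y_1$ by $k(y_0)^{-1}y_0$. Then
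$$
H(y)=H(y_1')+H(y_0)\qquad\quad\Delta_\infty(k(y))=\rho(H(y_1'))
$$
The map $y_1\mapsto y_1'$ preserves Haar measure, since $y_0$ is unipotent and $k(y_0)$ lies in a compact group. By (\ref{eq:KN}), the last integral in (\ref{eq:xi1}) is thus a constant multiple of $I(\eta)$. It equals $1$ when $\eta=1$, so it is $I(\eta)/I(1)$. Taking $\eta=1/20$ in (\ref{eq:ratio}) and (\ref{eq:xi1}), and recalling that $2\rho(b)=|b|_1$, proves (iii). \hfill$\blacksquare$

\end{document}
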